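# Ternary Niho decimations of degree seven: complete correlation distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q=3^m$. We determine the cross-correlation distribution between a ternary $m$-sequence of period $q^2-1$ and its decimation by $4q-3$. We also determine the value distribution of the character sum with exponents $1,\ 3q-2,\ 4q-3$, on the whole coefficient space and on each coordinate plane. One plane recovers the theorem of Xia, Li, Zeng and Helleseth for $3q-2$. Another gives a new five-valued ternary decimation whenever $4\mid m$.

## 1. Previous work and new results

For a $p$-ary $m$-sequence $(u_t)$ of period $p^{2m}-1$, put
$$C_d(\tau)=\sum_t\omega_p^{u_{t+\tau}-u_{dt}},\qquad \omega_p=\exp(2\pi i/p).$$
For the Niho decimations $d=s(p^m-1)+1$ with small $s$, the distribution of $C_d$ is known in the following cases.

- **$s=2$:** Niho [1] and Helleseth [2].
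- **$s=3$:** Xia, Li, Zeng and Helleseth for $p=2$ [4], completing [3], and for $p=3$ [5]; Xiong and Yan for $p\ge5$ [6].
- **$s=4$, $p=2$:** Xiong and Yan [8], after Helleseth, Katz and Li [7] had restricted the possible values.

A further binary family, whose Niho polynomial has degree six, is settled in [9]. Sums whose Niho exponents form suitable arithmetic progressions are treated in [10].

To my knowledge, the case $s=4$ was open in every odd characteristic. We settle it for $p=3$. In the binary case the standard moment identities leave one unknown frequency, while here they leave three. We do not treat $p\ge5$.

From now on $q=3^m$ with $m\ge1$, $e=(-1)^m$, and $\operatorname{Tr}$ is the absolute trace of $\mathbb F_{q^2}$. Define
$$S(a,b,c)=\sum_{x\in\mathbb F_{q^2}^*}\omega_3^{\operatorname{Tr}(ax+bx^{3q-2}+cx^{4q-3})}.$$
For a given subspace of $\mathbb F_{q^2}^3$, let $(q^2-1)\nu_j$ be the number of its nonzero elements with
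$$S(a,b,c)=(j-1)q-1 .$$
Frequencies $\nu_j$ that are not listed below are zero. Put $\alpha=-2+\sqrt{-5}$, $\beta=-1+2\sqrt{-2}$, and define the integers
$$J=\alpha^m+\bar\alpha^m,\qquad K=\beta^m+\bar\beta^m,\qquad L=(3i)^m+(-3i)^m .$$

**Theorem 1.** On the plane $b=0$, for every $m\ge 1$,
$$\begin{aligned}
840\,\nu_0&=309q^2+(155e-673)q+134+35e+(49-50e)J+21L,\\
144\,\nu_1&=53q^2+(124-38e)q+71-36e+(26e-27)J-7K-7L,\\
60\,\nu_2&=11q^2-(17+15e)q+36+25e+(11-10e)J+10K-L,\\
48\,\nu_3&=3q^2+(10+22e)q-23-2e+(2e-1)J-9K+3L,\\
72\,\nu_4&=q^2-(1+e)q+34-33e-(3+2e)J+4K+L,\\
240\,\nu_5&=q^2+(8-30e)q-69+80e+(1+10e)J+5K-11L,\\
5040\,\nu_7&=q^2+(50e-22)q+211-210e+(21-50e)J-35K+49L .
\end{aligned}$$

**Theorem 2.** Let $m\ge1$, and write $(x)_k=x(x-1)\cdots(x-k+1)$.

(i) On the whole space $\mathbb F_{q^2}^3$,
$$\nu_j=\sum_{k=j}^7\frac{(-1)^{k-j}M_k}{j!\,(k-j)!}\qquad(0\le j\le7),\tag{1}$$
where $M_k=(q+1)_k\,\dfrac{q^{6-k}-1}{q^2-1}$ for $k\le5$, and $M_6=M_7=q(q-1)\big(q^2+(e-14)q+36\big)$.

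(ii) On the plane $c=0$,
$$\nu_0=\tfrac{11q^2-(16+e)q+6}{30},\quad \nu_1=\tfrac{3q^2+(2+e)q+2}{8},\quad \nu_2=\tfrac{q^2-eq+6}{6},$$
$$\nu_3=\tfrac{q^2+(4+e)q-6}{12},\quad \nu_5=\tfrac{q^2-(6+e)q+6}{120}.$$

(iii) On the plane $a=0$, the formulas of (ii) hold when $m$ is even. When $m$ is odd,
$$\nu_0=\tfrac{31q^2-45q+24}{84},\quad \nu_1=\tfrac{13q^2+9q}{36},\quad \nu_2=\tfrac{q^2+6}{5},$$
$$\nu_3=\tfrac{q^2+9q-12}{24},\quad\nu_4=\tfrac{q^2-3q}{36},\quad \nu_7=\tfrac{(q-3)(q-12)}{2520}.$$

Part (ii) is the main theorem of [5], which we recover without Melas or Zetterberg codes. Theorem 1 and parts (i) and (iii) are the new results.

**Corollary 3.** Suppose $m\not\equiv3\pmod 6$. In each case below, $C_d(\tau)$ equals $(j-1)q-1$ exactly $\nu_j$ times for $j\ne1$, and equals $-1$ exactly $\nu_1-2$ times.

(a) $d=4q-3$, with $\nu_j$ from Theorem 1. For $m\ge4$ exactly seven values occur.

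(b) $m\not\equiv2\pmod4$ and $d\equiv(4q-3)(3q-2)^{-1}\pmod{q^2-1}$, with $\nu_j$ from Theorem 2(iii). Exactly five values occur if $4\mid m$, and exactly six if $m\ge5$ is odd.

For $m\ge4$, these two decimations and $3q-2$ are pairwise inequivalent under $d\mapsto3^id^{\pm1}$. Indeed, all are $1$ modulo $q-1$, so an equivalence acts modulo $q+1$ as $d\mapsto\pm d^{\pm1}$. The residues $-7,\ 7/5,\ -5$ cannot be related in this way when $q+1>54$.

**Method.** Theorem 2 is elementary. Its use of the parity of Frobenius follows an idea in [7]. For Theorem 1 we compute the Frobenius eigenvalues of a surface with an $S_7$-action. This surface is a degree-seven analogue of the K3 surface of [11], which was used in [6].

## 2. Reduction to root counts

For $x\in\mathbb F_{q^2}$ write $\bar x=x^q$, and let $U=\{z:z\bar z=1\}$. Following Niho, sum over each coset $x\mathbb F_q^*$ and put $z=x^{q-1}$. This gives $S(a,b,c)=(N-1)q-1$, where $N$ is the number of distinct roots in $U$ of
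$$f_{a,b,c}(z)=cz^7+bz^6+\bar az^4+az^3+\bar bz+\bar c .$$

We view polynomials as binary forms of the indicated degree. Let $W$ be the six-dimensional space of forms of degree seven
$$f=xP(x^3)+Q(x^3),\qquad P,Q\text{ quadratic forms}.$$
In characteristic three, $W$ is stable under $\mathrm{GL}_2$. Fix $\xi\in\mathbb F_{q^2}\setminus\mathbb F_q$. The substitution $z=(x-\xi)/(x-\bar\xi)$ identifies the space of all $f_{a,b,c}$ with $W(\mathbb F_q)$. It identifies $U$ with $\mathbb P^1(\mathbb F_q)$, and $\{0,\infty\}$ with $\{\xi,\bar\xi\}$.

Since $f'=P(x^3)$, evaluating $f$ at the roots of $f'$ gives
$$\operatorname{disc}f=-\operatorname{Res}(P,Q)^3.\tag{2}$$
So the forms in $W$ that are not squarefree are, over the algebraic closure, exactly the products $\ell^3h$ with $\ell$ linear and $h\in\mathcal H=\langle x^4,x^3,x,1\rangle$. They have at most five distinct roots. In particular $N\ne6$.

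Put $M_k=\sum_j(j)_k\nu_j$. Then (1) holds for every subspace, and $M_6=M_7$. For a subspace of $\mathbb F_q$-dimension $D$, double counting gives
$$(q^2-1)M_k=\sum(q^{D-r}-1).\tag{3}$$
The sum is over ordered $k$-tuples of distinct points of $U$, and $r$ is the number of independent linear conditions the tuple imposes.

The planes $c=0$, $a=0$, $b=0$ use the monomials $1,u,v,uv$, up to a common factor, with $(u,v)=(z^2,z^3)$, $(z,z^6)$, $(z^3,z^4)$ respectively. Each of these maps is injective on $U$. Three points of the quadric $\mathbb P^1\times\mathbb P^1\subset\mathbb P^3$ are collinear exactly when they share a coordinate. This happens only for $b=0$ and $4\mid q+1$, and then for $6(q+1)$ ordered triples. Hence, on the three planes,
$$M_0=q^2+1,\quad M_1=q^2+q+1,\quad M_2=q^2+q,\quad
M_3=\begin{cases}q^2-q&(a=0\text{ or }c=0),\\ q^2+(2-3e)q&(b=0).\end{cases}\tag{4}$$

## 3. Proof of Theorem 2

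In this section forms are counted up to scalars, and $g=q^3-q$.

The space $\mathcal H$ is $\mathrm{GL}_2$-stable, and its only member vanishing at $0,1,\infty$ is $x^3-x$. So any three distinct points are roots of a unique $h\in\mathcal H$, and this $h$ has four distinct roots. Call such a set of four roots *harmonic*. A five-element set contains at most one harmonic set.

Any five points $x_1,\dots,x_5$ impose independent conditions on $W$. To see this, choose three of $x_1,\dots,x_4$ whose form $h$ does not vanish at $x_5$, and let $\ell$ vanish at the remaining one. Then $\ell^3h$ vanishes at $x_1,\dots,x_4$ but not at $x_5$. Moreover, the unique form through five points is squarefree exactly when they contain no harmonic set.

Let $gv_7,gv_5,gv_4,gv_3$ be the numbers of squarefree forms in $W(\mathbb F_q)$ of factorization types $1^7,\ 2\,1^5,\ 3\,1^4,\ 2^21^3$. We make four double counts over squarefree forms.

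*Five rational roots.* There are $g(q-2)(q-3)$ ordered five-tuples, and $5g(q-3)$ of them contain a harmonic set. Hence
$$2520v_7+120v_5=(q-3)(q-7).$$

*Four rational roots.* The pencil through a harmonic set is $\{\ell^3h\}$ and has no squarefree member. There are $g(q-3)$ other ordered four-tuples. The pencil through each has exactly four non-squarefree members, one for each choice of the point at which $\ell$ vanishes. Hence
$$840v_7+120v_5+24v_4=(q-3)^2 .$$

*Three rational roots and a root $y\in\mathbb F_{q^2}\setminus\mathbb F_q$.* Together with $\bar y$ these are five points. A harmonic subset is unique, hence Frobenius-stable, so it consists of $y,\bar y$ and two rational points. If those two are $0,\infty$, the condition is $\bar y=-y$. This excludes $3(q-1)$ of the $q^2-q$ values of $y$. Hence
$$120v_5+24v_3=(q-1)(q-3).$$

*Three rational roots and even Frobenius.* Squarefree forms correspond bijectively to degree-two maps $\varphi=-Q/P$ over $\mathbb F_q$, and their roots are the solutions of $x=\varphi(x^3)$. The critical points of $\varphi$ are the roots of $P'Q-PQ'$, which has discriminant $4\operatorname{Res}(P,Q)$. Frobenius is an even permutation of the roots exactly when $\operatorname{disc}f$ is a square. By (2), this means that the critical points are rational if $e=1$, and conjugate if $e=-1$.

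A critical pair determines $\varphi$ up to composition on the left with $\mathrm{PGL}_2(\mathbb F_q)$. Fix such a pair and distinct rational points $x_1,x_2,x_3$. If two of the $x_i^3$ are exchanged by the involution fixing the pair, no $\varphi$ satisfies $\varphi(x_i^3)=x_i$ for all $i$. Otherwise exactly one does.

Each of the $q(q+1)/2$ rational pairs therefore contributes $g-3(q-1)^2$ triples. Each of the $q(q-1)/2$ conjugate pairs contributes $g-3(q^2-1)$. Hence
$$210v_7+24v_4+6v_3=\tfrac12\big(q^2+(e-3)q+3\big).$$

Solving the four equations gives
$$5040v_7=q^2+(e-14)q+36,\qquad 240v_5=q^2-(6+e)q+6,\qquad72v_4=q^2+(e-2)q .$$

(i) The moments with $k\le5$ follow from (3) and independence. Also $\nu_7=q(q-1)v_7$.

(ii) The plane $c=0$ consists of the forms vanishing at $\xi,\bar\xi$. If $N\ge4$, such a form has at least six distinct roots, so it is squarefree of type $2\,1^5$. Since $\mathrm{PGL}_2(\mathbb F_q)$ is transitive on conjugate pairs, there are $2(q+1)v_5$ such forms. Thus $\nu_5=2v_5$ and $\nu_4=\nu_7=0$. Now (4) gives $\nu_0,\dots,\nu_3$.

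(iii) On the plane $a=0$, a non-squarefree form has $P,Q$ proportional, so it has at most three distinct roots. The squarefree forms are those with critical pair $\{\xi^3,\bar\xi^3\}$. Their Frobenius is odd if $e=1$ and even if $e=-1$. Conversely, every squarefree form of that parity has a conjugate critical pair. By transitivity, $(\nu_4,\nu_5,\nu_7)$ is $(0,2v_5,0)$ for $e=1$ and $(2v_4,0,2v_7)$ for $e=-1$. Again (4) gives the rest. ∎

## 4. The surface of ordered roots

Let $\Pi$ be the permutohedral compactification of $\mathbb G_m^7/\mathbb G_m$ over $\mathbb Z_3$. It is a smooth projective toric variety. Its orbits correspond to ordered set partitions $(I_1,\dots,I_k)$ of $\{1,\dots,7\}$, with $z_i/z_j=0$ when $i$ lies in an earlier block than $j$. Local coordinates are ratios within blocks, together with ratios between representatives of consecutive blocks.

The maps $[z_i]$ and $[z_i^{-1}]$ are birational morphisms $\Pi\to\mathbb P^6$. Let $H,H'$ be the pullbacks of the hyperplane class. Define $\mathcal X\subset\Pi$ by the following sections of $H,2H,H',2H'$:
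$$\sum z_i=\sum z_i^2=\sum z_i^{-1}=\sum z_i^{-2}=0 .\tag{5}$$
The group $G=S_7\times\langle\iota\rangle$ acts on $\mathcal X$, where $\iota$ inverts all coordinates. Let $X$ be the geometric special fibre and $X_{\mathbb C}$ the complex fibre.

On the torus, (5) says that the $z_i$ are the roots of a polynomial
$$f=z^7+Az^4+Bz^3+C,\qquad C\neq0 .\tag{6}$$
On a boundary orbit, the first two sums are restricted to $I_k$ and the last two to $I_1$. This forces $|I_1|,|I_k|\ge3$, so the block sizes are $(4,3)$, $(3,4)$ or $(3,1,3)$. A block of size three gives finitely many points, and a block of size four gives an open part of a smooth conic. We call the points of type $(3,1,3)$ *corners*.

Both fibres thus have dimension two, so $\mathcal X$ is a flat local complete intersection over $\mathbb Z_3$.

In characteristic three, (2) gives $\operatorname{disc}f=C^3(AB-C)^3$. So the non-squarefree polynomials (6) are, up to scaling the roots,
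$$(z-1)^3(z^4-\rho),\qquad\rho\ne0.\tag{7}$$

**Lemma 4.** Over $\mathbb C$, every polynomial (6) has at least five distinct roots. The surface $X_{\mathbb C}$ is smooth and connected, and $b_1(X_{\mathbb C})=0$.

*Proof.* Suppose $\deg\gcd(f,f')\ge3$. Using $f'/z^2$ and $7f-zf'$, we get a nontrivial identity
$$(a_1z+a_0)(7z^4+4Az+3B)=(b_1z+b_0)(3Az^4+4Bz^3+7C).$$
The coefficients of $z^5,z^2$ give $a_1=Ab_1=0$. Those of $z^3,1$ give $b_0=0$. That of $z$ then gives $b_1=0$, a contradiction.

On the torus, the Jacobian of (5) drops rank only if a nonzero combination of $z^{\pm1},z^{\pm2}$ vanishes at every $z_i$. This allows at most four distinct roots, so it does not occur. On a boundary orbit, the restricted equations have independent differentials unless all coordinates of an end block coincide. That is impossible in characteristic zero. So $X_{\mathbb C}$ is smooth.

The classes $H,H'$ are nef and big. By Kawamata–Viehweg vanishing, the terms other than $\mathcal O_\Pi$ in the Koszul resolution of $\mathcal O_{X_{\mathbb C}}$ have no cohomology below degree six. Hence $h^0(\mathcal O_{X_{\mathbb C}})=1$ and $h^1(\mathcal O_{X_{\mathbb C}})=0$. ∎

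**Lemma 5.** The singularities of $X$ are ordinary double points. They form two $G$-orbits.

(a) The first is the orbit of $(1,1,1,1,-1,i,-i)$, where $i^2=-1$. The stabilizer is $S_4\times\langle\iota\cdot(67)\rangle$. Its determinant on the tangent space is the sign character on $S_4$, and is $-1$ on $\iota\cdot(67)$.

(b) The second lies in the boundary and has stabilizer $S_3\times C_4$. The determinant is the sign character on $S_3$ and is trivial on $C_4$.

In both cases the stabilizer preserves the quadratic form defining the tangent cone.

*Proof.* *The torus.* As in Lemma 4, a singular point has at most four distinct coordinates. By (7) it lies in the orbit (a). There the Jacobian has rank three, and the combination of (5) with zero differential is $\sum(z_j^2+z_j^{-2})$.

Perturb $z_j$ to $z_j(1+w_j)$. The tangent space is represented by
$$w_1+\dots+w_4=0,\qquad w_5=w_6=w_7=0.$$
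On it the quadratic part is $w_1^2+\dots+w_4^2$, which is nondegenerate. Transpositions in $S_4$ act as reflections, and $\iota\cdot(67)$ acts as $-1$.

*Type $(4,3)$.* Type $(3,4)$ is symmetric under $\iota$. In characteristic three, the coordinates in a block of size three are equal. So write
$$(z_1,z_2,z_3)=(1,1+u,1+v),\qquad z_j=t\eta_j\ (j\ge4),\qquad\eta_4=1,$$
and put $\pi_k=\sum_{j\ge4}\eta_j^k$. The last two equations of (5) cut out a smooth fourfold. Its local coordinates are $u,v,t$ and a parameter on the conic $\sum\eta_j^{-1}=\sum\eta_j^{-2}=0$.

The first equation gives $v=-u-t\pi_1$. The second becomes
$$2u^2-2t\pi_1+2ut\pi_1+t^2(\pi_1^2+\pi_2)=0 .$$
At $u=t=0$ this is smooth unless $\pi_1=0$. If $\pi_1=0$, the $\eta_j$ are the four fourth roots of unity. Then $\pi_2=0$, and $\pi_1$ is a parameter on the conic because $\eta,\eta^{-1},\eta^{-2}$ are independent functions on those roots.

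The quadratic part is therefore $2(u^2-t\pi_1)$. On the tangent space, $(23)$ changes only the sign of $u$. A generator of $C_4$ fixes $u$ and scales $t,\pi_1$ by inverse factors. This gives (b).

*Corners.* Use coordinates $u,v,t$ and $u',v',t'$ of the same kind at the two ends. The linear parts of (5) are $u+v+t$, $2(u+v)$, $u'+v'+t'$ and $2(u'+v')$. These are independent, so the corners are smooth. ∎

## 5. The representation on cohomology

Cohomology is taken with $\mathbb Q_\ell$-coefficients, $\ell\ne3$. Let $\chi_\lambda$ be the irreducible character of $S_7$ indexed by $\lambda$. Let $V_\lambda^\pm$ be its multiplicity space in the $(\pm1)$-eigenspace of $\iota$ on $H^2(X)$.

The character values we need are listed below, with fixed points omitted from cycle types. The remaining characters are obtained by multiplying by the sign.

| $\lambda$ | 1 | 2 | 2,2 | 2,2,2 | 3 | 3,2 | 3,2,2 | 3,3 | 4 | 4,2 | 4,3 | 6 | 7 |
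|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| 7 | 1 | 1 | 1 | 1 | 1 | 1 | 1 | 1 | 1 | 1 | 1 | 1 | 1 |
| 61 | 6 | 4 | 2 | 0 | 3 | 1 | −1 | 0 | 2 | 0 | −1 | 0 | −1 |
| 52 | 14 | 6 | 2 | 2 | 2 | 0 | 2 | −1 | 0 | 0 | 0 | −1 | 0 |
| 511 | 15 | 5 | −1 | −3 | 3 | −1 | −1 | 0 | 1 | −1 | 1 | 0 | 1 |
| 43 | 14 | 4 | 2 | 0 | −1 | 1 | −1 | 2 | −2 | 0 | 1 | 0 | 0 |
| 421 | 35 | 5 | −1 | 1 | −1 | −1 | −1 | −1 | −1 | 1 | −1 | 1 | 0 |
| 4111 | 20 | 0 | −4 | 0 | 2 | 0 | 2 | 2 | 0 | 0 | 0 | 0 | −1 |
| 331 | 21 | 1 | 1 | −3 | −3 | 1 | 1 | 0 | −1 | −1 | −1 | 0 | 0 |

We use the following averaging identity. Let $Y$ be an $S_7$-variety and let $\theta$ commute with $S_7$. Let $\mu$ be counting measure, or the compactly supported Euler characteristic over $\mathbb C$. Summing orbit by orbit gives
$$\frac1{7!}\sum_\sigma\chi_\lambda(\sigma)\,\mu(Y^{\sigma\theta})=\int_{(Y/S_7)^\theta}\ \operatorname*{mean}_{\sigma:\ \sigma\theta x=x}\chi_\lambda(\sigma)\ d\mu(x).\tag{8}$$

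### 5.1 Characteristic zero

Let $r_\lambda^\pm$ be the multiplicity of $\chi_\lambda$ in the $(\pm1)$-eigenspace of $\iota$ on $H^2(X_{\mathbb C})$. The Lefschetz number of an automorphism of finite order is the Euler characteristic of its fixed set. So by Lemma 4, for $Y=X_{\mathbb C}$ and $\theta=1,\iota$, the left side of (8) is $r_\lambda^+\pm r_\lambda^-+2\delta_{\lambda,7}$. Below, brackets denote the value of $\chi_\lambda$ on a cycle type.

The torus part of $X_{\mathbb C}/S_7$ is the $(A,B)$-plane with $C=1$, modulo $(A,B)\mapsto(\zeta A,\zeta^{-1}B)$ for $\zeta^7=1$.

**The case $\theta=\iota$.** The map $\iota$ exchanges $A$ and $B$. Its fixed locus in the quotient is the affine line $A=B$ together with the single orbit of corners. On that line
$$f=(z+1)z^3(y^3-y^2-2y+1+A),\qquad y=z+z^{-1}.$$
Repeated roots occur for exactly four values of $A$:

- a double root at $z=1$, for $A=-1$;
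- a triple root at $z=-1$, for $A=7$;
- two double roots, for $A=(14y-7)/9$ with $3y^2-2y-2=0$.

On the rest of the line, which has Euler characteristic $-3$, the permutations in (8) have type $2,2,2$. Adding the four special points and the corner gives
$$\begin{aligned}r_\lambda^+-r_\lambda^-+2\delta_{\lambda,7}={}&-3[2,2,2]+\tfrac{[2,2]+[2,2,2]}2+\tfrac{[2,2]+3[2,2,2]+2[3,2,2]}6\\&+2\cdot\tfrac{[2,2,2]+[4,2]}2+\tfrac{[2,2,2]+2[6]}3 .\end{aligned}\tag{9}$$

**The case $\theta=1$.** We first show that the two points just found are the only classes with two double roots. Scale the double roots to be $r,r^{-1}$.

No nonzero polynomial in $\langle z^7,z^4,z^3\rangle$ is divisible by $(z^2-yz+1)^2$, since that would force $y=0=y^2+2$. So the multiples of $(z-r)^2(z-r^{-1})^2$ in $\langle z^7,z^4,z^3,1\rangle$ form a line. Hence $f$ equals plus or minus its reciprocal. After replacing $f(z)$ by $-f(-z)$ if necessary, $C=1$ and $A=B$, as claimed.

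The polynomials with a multiple root at $1$ have $A=3C-4$ and $B=3-4C$, with $C\in\mathbb C^*$. One value of $C$ gives a triple root, and four give a second double root. So the classes with exactly six distinct roots have Euler characteristic $-5$. The class $A=B=0$ has stabilizer $C_7$. The free part of the quotient then has Euler characteristic $1-(-5+1+2+1)=2$.

For each boundary type $(4,3)$ and $(3,4)$, the triple is proportional to the cube roots of unity and has stabilizer $C_3$. The quotient parametrizes quartics $y^4+Dy+E$ with $E\ne0$, up to scaling. It is an affine line with coordinate $D^4/E^3$. One of its points has additional stabilizer $S_2$, and one has additional stabilizer $C_4$. The corner has stabilizer $C_3\times C_3$. In summary:

| stabilizer | $1$ | $S_2$ | $S_2^2$ | $S_3$ | $C_7$ | $C_3$ | $C_3\times S_2$ | $C_3\times C_4$ | $C_3^2$ |
|---|---|---|---|---|---|---|---|---|---|
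| Euler characteristic | 2 | −5 | 2 | 1 | 1 | −2 | 2 | 2 | 1 |

Averaging $\chi_\lambda$ over these groups gives
$$\begin{aligned}r_\lambda^++r_\lambda^-+2\delta_{\lambda,7}={}&\tfrac{16}{63}[1]+\tfrac23\big(-[2]+[2,2]+[3,2]+[4,3]\big)\\&+\tfrac49\big([3]+[3,3]\big)+\tfrac13\big([4]+[3,2,2]\big)+\tfrac67[7].\end{aligned}\tag{10}$$
The values of $r_\lambda^\pm$ given by (9) and (10) are in Table 1.

### 5.2 Specialization

Ordinary double points of a surface in odd characteristic are étale locally $\mathbb A^2/\{\pm1\}$. Hence $X$ satisfies Poincaré duality with $\mathbb Q_\ell$-coefficients.

We use the vanishing cycle theorem [12, Exp. XV]. For a proper flat family of surfaces with smooth generic fibre and only ordinary double points $x$ in the special fibre, specialization is an isomorphism on $H^0$ and $H^1$. In our case it also gives a $G$-equivariant exact sequence
$$0\to H^2(X)\to H^2(X_{\mathbb C})\to\bigoplus_x\Phi_x\to H^3(X),\qquad\dim\Phi_x=1 .$$
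Thus $H^1(X)=0$, and $H^3(X)=0$ by duality.

The stabilizer of $x$ acts on $\Phi_x$ by its determinant on the tangent space. It suffices to check this for elements $\gamma$ of order 2 or 4, since these generate the stabilizer. Such a $\gamma$ has order prime to 3, so it can be linearized. The equivariant Morse lemma then puts the family locally in the form $R(x_1,x_2,x_3)=\varpi$. Here $R$ is a nondegenerate quadratic form, $\varpi\ne0$ is a constant, and $\gamma\in O(R)$ by Lemma 5. The space $\Phi_x$ is $H^2$ of this affine quadric, on which $O(R)$ acts by the determinant.

Write $s_\lambda$, $h_k$, $p_k$ for the Schur, complete and power-sum symmetric functions. By Lemma 5, the two $\iota$-eigenspaces of $\bigoplus\Phi_x$ have Frobenius characteristics
$$\begin{aligned}+:&\quad s_{1111}\,s_{11}\,h_1+s_{111}(s_4+s_{22}+s_{211}),\\ -:&\quad s_{1111}\,h_2\,h_1+s_{111}(s_4+s_{22}+s_{211}).\end{aligned}$$
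Expanding by Pieri's rule and subtracting from $r_\lambda^\pm$ gives the dimensions in Table 1. The last three columns describe the geometric Frobenius $F$ over $\mathbb F_3$ and are proved in Section 6.

**Table 1.** Pairs are in the order $+,-$.

| $\lambda$ | $r^\pm_\lambda$ | $\dim V^\pm_\lambda$ | $\operatorname{tr}F$ | eigenvalues on $V^+_\lambda$ | eigenvalues on $V^-_\lambda$ |
|---|---|---|---|---|---|
| 7 | 1, 1 | 1, 1 | 3, 3 | $3$ | $3$ |
| 61 | 1, 0 | 1, 0 | 3, 0 | $3$ | |
| 52 | 1, 1 | 1, 1 | 3, 3 | $3$ | $3$ |
| 511 | 1, 1 | 0, 0 | 0, 0 | | |
| 43 | 2, 1 | 2, 1 | 6, 3 | $3,3$ | $3$ |
| 421 | 1, 1 | 1, 1 | 3, −3 | $3$ | $-3$ |
| 4111 | 1, 3 | 0, 1 | 0, −3 | | $-3$ |
| 331 | 3, 1 | 2, 0 | −4, 0 | $\alpha,\bar\alpha$ | |
| 322 | 2, 4 | 1, 3 | 3, 1 | $3$ | $3,\beta,\bar\beta$ |
| 3211 | 6, 6 | 3, 3 | −3, 1 | $-3,3i,-3i$ | $-3,-\alpha,-\bar\alpha$ |
| $31^4$ | 2, 6 | 0, 3 | 0, 1 | | $-3,-\alpha,-\bar\alpha$ |
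| 2221 | 4, 3 | 2, 2 | 0, −2 | $3,-3$ | $\beta,\bar\beta$ |
| $221^3$ | 7, 3 | 3, 0 | 3, 0 | $3,3i,-3i$ | |
| $21^5$ | 3, 2 | 0, 0 | 0, 0 | | |
| $1^7$ | 2, 0 | 1, 0 | −3, 0 | $-3$ | |

## 6. The Frobenius eigenvalues

### 6.1 The trace formula

For $\varepsilon=\pm1$, let $\theta$ be the map $z\mapsto z^{\varepsilon q}$. Put $n=q-\varepsilon$, and define $\kappa=\pm1$ by $\varepsilon q\equiv\kappa\pmod4$.

Let $X^\circ\subset X$ consist of the torus points with distinct coordinates. Let $T_\lambda(m,\varepsilon)$ and $E_\lambda(m,\varepsilon)$ be the values of (8), with counting measure, for $X^\circ$ and for $X\setminus X^\circ$. The Grothendieck–Lefschetz formula for the twisted Frobenius maps $\sigma\theta$ gives
$$T_\lambda+E_\lambda=(1+q^2)\delta_{\lambda,7}+\operatorname{tr}(F^m|V_\lambda^+)+\varepsilon\operatorname{tr}(F^m|V_\lambda^-).\tag{11}$$

Each fixed point of $\sigma\theta$ in $\mathbb G_m^7/\mathbb G_m$ has exactly $n$ fixed lifts to $\mathbb G_m^7$. Therefore
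$$T_\lambda(m,\varepsilon)=\frac1n\sum_f\chi_\lambda(\theta\text{ acting on the roots of }f),\tag{12}$$
where $f$ runs over the squarefree polynomials (6) whose root set is $\theta$-stable.

To find $E_\lambda$, we compute $\sum E_\lambda s_\lambda$. This amounts to replacing $\chi_\lambda(\sigma)$ in (8) by the power-sum function of the cycle type of $\sigma$.

*Torus points.* The orbit (7) is fixed by $\theta$ exactly when $\rho^n=1$. If $\rho\ne1$, it contributes $h_3p_\tau$, where $\tau$ is the type of $\theta$ on the fourth roots of $\rho$.

As $\rho$ runs over all $n$ values, this permutation is equidistributed among the rotations of a square if $\kappa=1$. It is equidistributed between the two types of reflection if $\kappa=-1$. In both cases the mean of $p_\tau$ is $s_4+s_{22}+\kappa s_{211}$. For $\rho=1$ the true contribution is $h_4h_1(h_2+\kappa s_{11})$, in place of $h_3h_1^2(h_2+\kappa s_{11})$.

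*Boundary points.* As a set, the boundary consists of two families of 35 disjoint conics, and the families meet in the 140 corners. Each conic has stabilizer $S_3\times S_4$, and each corner has stabilizer $S_3\times S_3$.

Every twist of a smooth conic has $q+1$ points. So for $\varepsilon=1$ the boundary contributes
$$\Delta_1=2(q+1)h_3h_4-h_1h_3^2.$$
For $\varepsilon=-1$ the two families are exchanged and only the corners contribute. They give
$$\Delta_{-1}=\tfrac16p_1(p_2^3+3p_2p_4+2p_6)=h_1(s_6-s_{51}+s_{42}-s_{33}).$$

Altogether,
$$\sum_\lambda E_\lambda s_\lambda=nh_3(s_4+s_{22}+\kappa s_{211})+(h_4h_1-h_3h_1^2)(h_2+\kappa s_{11})+\Delta_\varepsilon .$$
Pieri's rule gives the column $E_\lambda$ of Table 2, where $q'=(1+\varepsilon)q$. The other two columns are explained in Section 7.

**Table 2.**

| $\lambda$ | $E_\lambda(m,\varepsilon)$ | $T_\lambda(m,-1)$ | $c_{4,\lambda},\ c_{5,\lambda},\ c_{7,\lambda}$ |
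|---|---|---|---|
| 7 | $n+1+q'$ | $q^2-q-1$ | 1, 1, 1 |
| 61 | $n-1+q'$ | $0$ | 4, 5, 6 |
| 52 | $2n-2-\kappa+q'$ | $-2q-e$ | 6, 10, 14 |
| 511 | $\kappa n-3-\kappa$ | $eq+3$ | 6, 10, 15 |
| 43 | $n-2-\kappa+q'$ | $1-e$ | 4, 9, 14 |
| 421 | $(1+\kappa)(n-3)-\varepsilon$ | $1-2e$ | 8, 20, 35 |
| 4111 | $\kappa n-1-2\kappa$ | $1-e$ | 4, 10, 20 |
| 331 | $-3-\kappa$ | $J+3-e$ | 3, 11, 21 |
| 322 | $n-1-\kappa$ | $-K-q-e$ | 2, 10, 21 |
| 3211 | $\kappa n-1-2\kappa$ | $L-eJ+eq+1-e$ | 3, 15, 35 |
| $31^4$ | $-\kappa$ | $-e(q+J+1)$ | 1, 5, 15 |
| 2221 | 0 | $(1+e)q-K$ | 0, 5, 14 |
| $221^3$ | 0 | $q+L$ | 0, 4, 14 |
| $21^5$ | 0 | $0$ | 0, 1, 6 |
| $1^7$ | 0 | $eq$ | 0, 0, 1 |

### 6.2 The fields of order 3 and 9

A root $z\in\mathbb F_9^*$ of (6) has $z^4=\pm1$, and so satisfies
$$(B\pm1)z^3+(C\pm A)=0.\tag{13}$$
If $f$ is squarefree, then $C\ne AB$ and neither equation is identically zero. Hence *a squarefree polynomial (6) has at most two roots in $\mathbb F_9$.*

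Take $m=1$. Since $7\nmid n$, scaling the roots reduces (12) to the sum over polynomials with $C=1$, without the factor $1/n$.

**The case $\varepsilon=1$.** Here $A,B\in\mathbb F_3$ and $AB\ne1$. By (13), $f$ has no irreducible quadratic factor. It has one linear factor if $A,B\ne-1$, and none otherwise. Its Frobenius is even exactly when $AB-1$ is a square. These facts determine the types:

- type $6,1$ for $(A,B)=(0,0),(0,1),(1,0)$;
- type $4,3$ for $(0,-1),(-1,0)$;
- type $7$ for $(1,-1),(-1,1)$.

**The case $\varepsilon=-1$.** Here $A=\bar B$ with $B\in\mathbb F_9\setminus U$. Solutions of (13) have norm one, so $f$ has exactly one root in $\mathbb F_9$, and that root lies in $U$. Thus $\theta$ has one fixed point and no 2-cycle. Its type is $6,1$ or $3,3,1$.

Let $\delta=\prod_{i<j}(z_i-z_j)$. Since $\prod z_i=-1$, we have $\delta^3=-\operatorname{sgn}(\theta)\,\delta$. Also $\delta^2=(AB-1)^3$, so $\operatorname{sgn}\theta=1-AB$ in $\mathbb F_3$. The type is therefore $3,3,1$ for $B=0$, and $6,1$ for the other four values of $B$.

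We have shown that
$$T_\lambda(1,1)=3[6]+2[4,3]+2[7],\qquad T_\lambda(1,-1)=[3,3]+4[6].$$
With (11), this gives the trace column of Table 1.

The irreducible representations of $G$ are self-dual. By Poincaré duality, the multiset of eigenvalues on each $V_\lambda^\pm$ is stable under $\gamma\mapsto9/\gamma$. Since all dimensions are at most three, the traces determine the eigenvalues up to six binary choices:

| space | parameter | eigenvalues if 0 | eigenvalues if 1 |
|---|---|---|---|
| $V_{322}^-,\ V_{3211}^-,\ V_{31^4}^-$ | $x_1,\ x_2,\ x_3$ | $3,\beta,\bar\beta$ | $-3,-\alpha,-\bar\alpha$ |
| $V_{3211}^+$ | $y_1$ | $-3,3i,-3i$ | $3,-3,-3$ |
| $V_{2221}^+$ | $y_2$ | $3i,-3i$ | $3,-3$ |
| $V_{221^3}^+$ | $y_3$ | $3,3i,-3i$ | $3,3,-3$ |

Now take $m=2$ and $\varepsilon=1$. By (11), the values $T_\lambda(2,1)$, in the order of Table 1, are
$$73,\ -16,\ -13,\ -4,\ 4,\ 9,\ 4,\ 2,\ 12x_1-2,\ 12x_2+36y_1-19,$$
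$$12x_3-4,\ 36y_2-32,\ 36y_3-9,\ 0,\ 9 .$$
No squarefree $f$ has five or seven roots in $\mathbb F_9$. By (12) and character orthogonality, $\sum_\lambda\chi_\lambda(\sigma)T_\lambda(2,1)=0$ when $\sigma$ is the identity or a transposition.

For the identity, the equation is
$$21x_1+35x_2+15x_3+105y_1+42y_2+42y_3=92 .$$
Reduction modulo 7 gives $x_3=1$, and reduction modulo 3 gives $x_2=1$. Then $x_1=y_1=0$ and $y_2+y_3=1$.

For a transposition, the equation now becomes $2y_2+3y_3=2$. So $y_2=1$ and $y_3=0$. This completes the proof of Table 1.

## 7. Proofs of Theorem 1 and Corollary 3

Take $\varepsilon=-1$, so that $n=q+1$ and $\kappa=-e$. Table 1 and (11) give the column $T_\lambda(m,-1)$ of Table 2.

The polynomials in (12) are exactly the squarefree polynomials $c^{-1}f_{a,0,c}$ with $c\ne0$. Each arises from $q-1$ pairs $(a,c)$, since $c$ is determined by $\bar c/c=C$ up to $\mathbb F_q^*$. The roots fixed by $\theta$ are those in $U$.

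The function $\sigma\mapsto(\#\mathrm{Fix}\,\sigma)_k$ is the permutation character on ordered $k$-tuples. It equals $\sum_\lambda c_{k,\lambda}\chi_\lambda$, where $h_{7-k}h_1^k=\sum_\lambda c_{k,\lambda}s_\lambda$. These coefficients are listed in Table 2. So the squarefree polynomials contribute $\sum_\lambda c_{k,\lambda}T_\lambda(m,-1)$ to $M_k$.

It remains to add the other polynomials with $N\ge4$. If $c=0$, then $N\le1$. Otherwise the monic polynomial is $(z-r)^3(z^4-\rho r^4)$ with $r,\rho\in U$, and each $\rho$ accounts for $q^2-1$ pairs $(a,c)$.

For even $m$ these polynomials have $N\le3$. For odd $m$, the value $\rho=1$ gives $N=4$, the other $(q-3)/4$ fourth powers in $U$ give $N=5$, and the remaining values give $N=1$. They therefore add $(1-e)(15q-33)$ to $M_4$ and $15(1-e)(q-3)$ to $M_5$. Summing gives
$$\begin{aligned}
M_4&=q^2-7eq+12-6e+(3-4e)J-2K+3L,\\
M_5&=q^2+(10e-7)q+71-65e+(11-20e)J-15K+19L,\\
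M_6=M_7&=q^2+(50e-22)q+211-210e+(21-50e)J-35K+49L .
\end{aligned}$$
Substituting these and (4) into (1) proves Theorem 1. ∎

For small $m$, Theorem 1 gives:

| $m$ | $\nu_0$ | $\nu_1$ | $\nu_2$ | $\nu_3$ | $\nu_4$ | $\nu_5$ | $\nu_7$ |
|---|---|---|---|---|---|---|---|
| 2 | 24 | 37 | 9 | 12 | 0 | 0 | 0 |
| 4 | 2368 | 2455 | 1161 | 464 | 104 | 6 | 4 |
| 5 | 21510 | 21944 | 10820 | 3705 | 791 | 265 | 15 |

The row $m=2$ is an independent check, since the proof used no count with $(m,\varepsilon)=(2,-1)$. There $4q-3=33$ is the inverse of $2q-1=17$ modulo $80$, and the row agrees with the four-valued distribution in [2].

*Proof of Corollary 3.* We have
$$\gcd(4q-3,q^2-1)=\gcd(7,q+1),\qquad\gcd(3q-2,q^2-1)=\gcd(5,q+1).$$
The first equals $1$ exactly when $m\not\equiv3\pmod6$, and the second exactly when $m\not\equiv2\pmod4$.

Under the stated hypotheses, the $2(q^2-1)$ coefficient pairs with exactly one zero entry give the value $-1$. By a change of variable, the pairs with both entries nonzero give $q^2-1$ copies of the multiset $\{C_d(\tau)\}$. This proves the frequencies.

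In (a), the table shows that all seven frequencies are positive for $m=4,5$. For $m\ge6$ this follows from $|J|,|K|,|L|\le2q$. In (b), positivity is immediate from the formulas. ∎
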